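\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\n}{\mathbf n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\title{The density of systems of polynomials over $\Zp$\\
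having exactly $r$ common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava, Cremona, Fisher and Gajovi\'c showed that the moments of the number
of roots of a random $p$-adic polynomial stabilise, obey a product formula,
and are rational functions of $p$ invariant under $p\mapsto1/p$. We extend
the stabilisation, the product formula and the symmetry to $m$ equations on
any smooth projective variety of dimension $m$, and show that the stable
range is sharp. The stable moments are all rational functions of $p$ exactly
when the variety is a curve of genus zero. In two or more variables the
eleventh moment involves Ramanujan's function $\tau(p)$.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_m$ be forms in $m+1$ variables whose coefficients are drawn
independently from the Haar probability measure on $\Zp$. How many common
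zeros do they have in $\PP^m(\Qp)$? For $m=1$, Bhargava, Cremona, Fisher and
Gajovi\'c \cite[Theorem~1]{BCFG} proved that the probability of exactly $r$
zeros is a rational function of $p$, that this function is invariant under
$p\mapsto1/p$, and that the $d$-th moment does not depend on the degree once
the degree is at least $2d-1$. In this paper we extend their theorem to every
dimension, and determine which of its features survive.

We first fix notation. Let $X\subset\PP^M_{\Zp}$ be a closed subscheme, smooth
of relative dimension $m\ge1$, and let $\n=(n_1,\dots,n_m)$ be positive
integers. Let $f=(f_1,\dots,f_m)$ be a random system of forms on $\PP^M$ of
these degrees. By Bertini's theorem, its zeros on $X_{\Qp}$ are almost surely
simple. Write $\rho_X^*(\n,r)$ for the probability that it has exactly $r$
zeros in $X(\Qp)$. As in \cite{BCFG}, we work with
\[
\rho_X(\n,d)=\sum_r\binom rd\rho_X^*(\n,r),
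\]
the expected number of $d$-element sets of zeros, which we call the $d$-th
moment. These moments determine the distribution. We omit the subscript when
$X=\PP^m$. In that case, let $\alpha(\n,d)$ and $\beta(\n,d)$ be the
corresponding expectations for the zeros in $\Zp^m$ and in $(p\Zp)^m$. Let
$\alpha_m(d)$, $\beta_m(d)$ and $\rho_m(d)$ be the values for
$\n=(2d-1,\dots,2d-1)$, taken to be $1$ if $d=0$, and put
\[
\cA_m(u)=\sum_{d\ge0}\alpha_m(d)u^d,\qquad
\cB_m(u)=\sum_{d\ge0}\beta_m(d)u^d,\qquad
\cR_m(u)=\sum_{d\ge0}\rho_m(d)u^d .
\]

To state the symmetry we need a class larger than the rational functions. We
identify functions of $p$ that agree at all but finitely many primes. For a
variety $Y$ over $\Q$, put $N_Y(p)=|Y(\Fp)|$. A \emph{counting function} is a
finite sum
\begin{equation}\label{eq:count}
\varphi(p)=\sum_j r_j(p)N_{Y_j}(p),
\end{equation}
with $r_j\in\Q(T)$ and each $Y_j$ smooth, projective and equidimensional.
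Its \emph{dual} is
\[
\varphi^\vee(p)=\sum_j r_j(1/p)\,p^{-\dim Y_j}N_{Y_j}(p).
\]
The dual depends only on $\varphi$ (Lemma~\ref{lem:dual}). If $\varphi$ is a
rational function, then $\varphi^\vee(p)=\varphi(1/p)$.

\begin{theorem}\label{thm:main}
Let $m$ and $d$ be positive integers.
\begin{itemize}
\item[\rm(a)] Let $X\subset\PP^M$ be a smooth projective variety of dimension
$m$ over $\Q$, and let $\n$ be arbitrary. Then $\rho_X(\n,d)$, $\alpha_m(d)$
and $\beta_m(d)$ are counting functions, and
\[
\rho_X(\n,d)^\vee=\rho_X(\n,d),\qquad \alpha_m(d)=\beta_m(d)^\vee .
\]
\item[\rm(b)] Let $p$ be any prime, and let $X\subset\PP^M_{\Zp}$ be closed and
smooth of relative dimension $m$. If every $n_i\ge2d-1$, then
\[
\rho_X(\n,d)=\text{the coefficient of $u^d$ in }\ \cB_m(u)^{|X(\Fp)|},
\]
while $\alpha(\n,d)=\alpha_m(d)$ and $\beta(\n,d)=\beta_m(d)$. Moreover,
\[
\cA_m=\cB_m^{\,p^m},\qquad \cR_m=\cB_m^{\,p^m+\dots+p+1}.
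\]
\item[\rm(c)] The bound $2d-1$ is sharp for every $p$ and $m$. If $d\ge2$,
$n_1=2d-2$, and $n_i\ge2d-1$ for $i>1$, then
\[
(-1)^d\bigl(\rho(\n,d)-\rho_m(d)\bigr)>0 .
\]
\end{itemize}
\end{theorem}

Our second theorem shows that counting functions cannot be replaced by
rational functions in (a). We call a function of $p$ \emph{non-rational} if
there is no $k\ge1$ for which it agrees with a rational function at all large
primes $p\equiv1\pmod k$. Let $\tau$ be Ramanujan's function.

\begin{theorem}\label{thm:tau}
\leavevmode
\begin{itemize}
\item[\rm(a)] Let $m\ge2$. Then $\alpha_m(11)$ is non-rational. For all but
finitely many $p$,
\[
11!\,\alpha_m(11)\equiv
\begin{cases}
p^{29}\,(12-11\tau(p))\pmod{p^{30}}&\text{if }m=2,\\
p^{23}\,(1-11\tau(p))\pmod{p^{24}}&\text{if }m=3,\\
p^{m+20}\,(2-11\tau(p))\pmod{p^{m+21}}&\text{if }m\ge4.
\end{cases}
\]
\item[\rm(b)] Let $X\subset\PP^M$ be a smooth, geometrically connected
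projective variety of dimension $m\ge1$ over $\Q$. If $X$ is a curve of genus
zero, then $\rho_X(n,d)$ is a rational function of $p$ whenever $n\ge2d-1$.
In every other case, if all $n_i\ge21$, then $\rho_X(\n,d)$ is non-rational for
some $d\le11$.
\item[\rm(c)] Fix $n_1,\dots,n_{m-1}$ such that smooth complete intersection
curves of these degrees in $\PP^m$ have positive genus. Then there is a $d$
such that $\rho(\n,d)$ is non-rational for all sufficiently large $n_m$.
\end{itemize}
\end{theorem}

A non-rational moment forces one of the densities $\rho_X^*(\n,r)$ to be
non-rational. So parts (b) and (c) together give the following.

\begin{corollary}\label{cor:plane}
For all but finitely many pairs $\n=(n_1,n_2)$ with $n_1,n_2\ge3$, there is an
$r$ such that the probability that two plane curves of these degrees meet in
exactly $r$ points of $\PP^2(\Qp)$ is non-rational.
\end{corollary}

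\subsection{Relation to previous work}

Random $p$-adic systems were introduced by Evans \cite{Evans}, who found the
expected number of zeros in several models. For the model used here, Kulkarni
and Lerario \cite{KL} proved that $\rho(\n,1)=1$; see also Ait El Manssour and
Lerario \cite{AL}. These papers concern the mean. We know of no earlier
formula for a higher moment in several variables.

In one variable much more is known. For $X=\PP^1$, Theorem~\ref{thm:main}(b)
is the stabilisation of $\rho$ in \cite[Theorem~1(c)]{BCFG}, together with the
first two identities of \cite[Theorem~1(b)]{BCFG} at $t=1$. In particular,
$\beta_1(d)$ is the number called $\cB_d(1)$ there, and it is given by one
rational function at all primes. Caruso \cite{Caruso} found the same
threshold $2d-1$, and its sharpness, for roots generating a given field of
degree $d$. Shen \cite{Shen} has studied other coefficient distributions.

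The refinement by splitting types in \cite[Conjecture~1.2]{BCFG} has also been
treated. Rationality at tame primes is due to Del Corso and Dvornicich
\cite{DCD} and Yin \cite{Yin}, and the symmetry of $\rho$ there to Asvin G, Wei
and Yin \cite{GWY}. The current version of \cite{GWY} reports that a companion
paper settles the wild primes. All of this concerns a single polynomial in
one variable.

The first identity in Theorem~\ref{thm:main}(a) comes from the argument of
Denef and Meuser \cite{DM}, which \cite{GWY} applies to densities along
general Galois covers. We claim no novelty for that argument. It is also
observed in \cite{GWY} that general covers, such as an elliptic curve over
$\PP^1$, have densities that are not rational in $p$. What
Theorem~\ref{thm:tau} adds is that this persists after averaging over all
systems on $\PP^m$, even in the stable range, where the incidence varieties
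are rational.

We use two further ideas from elsewhere. The independence of local conditions
in large degree is familiar from Poonen's sieve \cite{Poonen}. The passage from
point counts to Hodge numbers follows Ito \cite{Ito} and Katz \cite{Katz}.

\subsection{Examples}

\subsubsection{Curves}
By Theorem~\ref{thm:main}(b), in the stable range each cumulant of the number
of zeros on $X$ is $|X(\Fp)|/|\PP^m(\Fp)|$ times the corresponding cumulant on
$\PP^m$. With \cite{BCFG}, this gives all stable moments on any curve, at every
prime of good reduction. For instance, if $n\ge3$, the variance is
\[
\frac{|X(\Fp)|}{p+1}\cdot\frac{(p^2+1)^2}{p^4+p^3+p^2+p+1}.
\]

\subsubsection{The variance in any dimension}
Let $\pi_{m,b}$ be the probability that an $m\times m$ matrix over $\Fp$ has
corank $b$, and put $\theta_b=p^b/(p^b+\dots+p+1)$.

\begin{proposition}\label{prop:var}
For every $p$ we have $2\beta_m(2)=p^{-m}(1-p^{-m})y_m$, where
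$y_0,y_1,\dots$ are the rational functions of $p$ determined by
\[
y_m=\sum_{b=0}^m\pi_{m,b}\,p^{-2b-2}(\theta_b^2+y_b).
\]
\end{proposition}

The variance on $\PP^m$ is $2\rho_m(2)$ when all degrees are at least $3$. For
two plane curves, at every prime, it is therefore
\[
1+\frac{p^3(p^8+p^7+p^6+p^4+p^2+p+1)}
{(p^2+p+1)(p^4+p^3+p^2+p+1)(p^8+p^6+p^4+p^2+1)} .
\]
This is invariant under $p\mapsto1/p$, as Theorem~\ref{thm:main}(a) requires.
It exceeds $1$, whereas the stable variance on $\PP^1$ is less than $1$.

\subsubsection{Small degrees}
Ramanujan's function already appears for a plane cubic and a quartic.

\begin{proposition}\label{prop:small}
Let $\n=(3,n)$ with $n\ge4$, or $\n=(2,2,n)$ with $n\ge3$. Then $\rho(\n,10)$
is non-rational, and for all but finitely many $p$,
\[
10!\,\rho(\n,10)\equiv1-\tau(p)\pmod p .
\]
\end{proposition}

\subsection{A general conjecture}

Our results fall short of the one-variable theorem in two respects. The
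symmetry in Theorem~\ref{thm:main}(a) is proved only outside an unspecified
finite set of primes, and we have no analogue of the recursion by which
\cite{BCFG} computes every moment. The rationality question is also left open
for some degrees, including $(2,n)$ and $(3,3)$. We expect the following.

\begin{conjecture}
For each $m\ge2$, there are only finitely many $\n$ with all $n_i\ge2$ for
which every $\rho^*(\n,r)$ is a rational function of $p$.
\end{conjecture}

For $m=2$, Corollary~\ref{cor:plane} reduces this to the case where one curve
is a conic.

\subsection{Methods and organization of the paper}

Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:main} we prove
Theorem~\ref{thm:main} and Proposition~\ref{prop:var}. The $d$-th moment
depends only on the values and first derivatives of $f$ at $d$ points, and
these can be interpolated integrally in degree $2d-1$. This gives (b). Fourier
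analysis then gives the sign in (c).

Section~\ref{sec:tau} proves Theorem~\ref{thm:tau} and
Proposition~\ref{prop:small}. The product formula lets us isolate one residue
disc, where having eleven zeros is a rare event. We find its most likely
causes by classifying the complete intersection curve singularities of
multiplicity at least $11$ that have smallest codimension. One of them is a
cone over twelve points of a genus one curve, and it contributes the cusp form
of weight $12$. A positivity argument shows that the remaining singularities
cannot cancel this contribution.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interpolation and the Kac--Rice formula}

For each $a\in X(\Fp)$, choose an isomorphism
$\widehat\cO_{X,a}\cong\Zp[[z_1,\dots,z_m]]$. This identifies the residue disc
of $a$ with $(p\Zp)^m$. We regard forms as functions on the disc by dividing
by powers of a homogeneous coordinate that is a unit there.

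\begin{lemma}\label{lem:interp}
Let $x_1,\dots,x_d\in X(\Zp)$, let $k_1,\dots,k_d\ge1$, and let
$n\ge k_1+\dots+k_d-1$. Then the forms of degree $n$ over $\Zp$ map onto
\[
\prod_{a\in X(\Fp)}\ \Zp[[z]]\Big/\prod_{j:\ \overline x_j=a}I_j^{k_j},
\]
where $I_j$ is the ideal of $x_j$.
\end{lemma}

\begin{proof}
The target is a finitely generated $\Zp$-module, so by Nakayama's lemma we may
work over $\overline{\mathbb F}_p$. There we must prescribe a form modulo the
$s_a$-th power of the maximal ideal at each $a$, where $\sum s_a=\sum k_j$.
Fix $a$ with $s_a>0$. For $b\ne a$, choose a linear form $\ell_b$ vanishing at
$b$ but not at $a$. Multiply $\prod_{b\neq a}\ell_b^{s_b}$ by an arbitrary form
of the remaining degree, which is at least $s_a-1$. This gives any prescribed
class at $a$, and zero at the other points.
\end{proof}

Let $V$ be the lattice of systems of degrees $\n$, and suppose all
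$n_i\ge d-1$. For a tuple $x=(x_1,\dots,x_d)$ of distinct points, the
evaluation map $\ev_x:V\to\Qp^{md}$ has image of full rank. Put
\begin{equation}\label{eq:delta}
\delta(x)=\frac1{\vol(\ev_xV)}\;\E\prod_{j=1}^d|\det df(x_j)|,
\end{equation}
where the expectation is for Haar measure on $\ker\ev_x$. The next lemma is a
form of the $p$-adic Kac--Rice formula; compare \cite{Evans,AL,Caruso}.

\begin{lemma}\label{lem:KR}
Let $U$ be a product of $d$ residue discs. The expected number of tuples in
$U$ consisting of distinct zeros of $f$ is $\int_U\delta(x)\,dx$.
\end{lemma}

\begin{proof}
Fix $x^0$, and write $V=V_0\oplus V_1$ with $V_0=\ker\ev_{x^0}$. For $x$ near
$x^0$, the map $\ev_x$ sends $V_1$ isomorphically onto $\ev_{x^0}V$, and sends
$V_0$ into this lattice. So $x$ and the $V_0$-component of $f$ are coordinates
on the manifold of pairs $(f,x)$ with $\ev_xf=0$. By implicit differentiation,
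the projection of this manifold to $V$ has Jacobian of absolute value
$\prod_j|\det df(x_j)|/\vol(\ev_xV)$. Now apply the change of variables formula.
\end{proof}

\subsection{Counting functions}

Fix a prime $\ell$, and write $H^i(Y)=H^i(Y_{\overline\Q},\Q_\ell)$ and
$L=\Q_\ell(-1)$. Frobenius means geometric Frobenius.

\begin{lemma}\label{lem:dual}
The map $\varphi\mapsto\varphi^\vee$ is a well-defined involution of the ring
$\cF$ of counting functions.
\end{lemma}

\begin{proof}
For $Y$ smooth, projective and equidimensional, $N_Y(p)$ is the trace of
Frobenius on $\sum(-1)^iH^i(Y)$. By Poincar\'e duality, $p^{-\dim Y}N_Y(p)$ is
the trace on the dual. Suppose a sum \eqref{eq:count} is zero. After clearing
denominators, we obtain a virtual Galois representation with trace zero at
almost every Frobenius. By the theorems of Chebotarev and Brauer--Nesbitt it
is zero, and so is its dual. Thus $\varphi^\vee$ is well defined. The other
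claims follow from the definition.
\end{proof}

Let $\cF_0\subset\cF$ be the subring of sums \eqref{eq:count} in which no $r_j$
has a pole at $0$. Write $\varphi\sim\psi$ if $\varphi-\psi\in p\cF_0$. This
implies $\varphi(p)\equiv\psi(p)\pmod p$ for almost all $p$.

Let $Y$ be any variety over $\Q$, and let $\overline Y$ be the disjoint union
of smooth projective models of its components of largest dimension. By
resolution of singularities, $N_Y-N_{\overline Y}$ is an integer combination of
point counts of smooth projective varieties of smaller dimension. Hence
$N_Y\in\cF_0$, and
\begin{equation}\label{eq:bir}
\langle Y\rangle:=p^{\dim Y}N_Y^\vee\sim N_{\overline Y}.
\end{equation}
In particular, up to $\sim$, the function $\langle Y\rangle$ is unchanged by
birational maps and by taking products with affine spaces.

\begin{lemma}\label{lem:hodge}
Let $Y$ be smooth and projective over $\Q$, with a nonzero holomorphic $i$-form
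for some $i>0$. If $\varphi\sim N_Y$, then $\varphi$ is non-rational.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is rational on the large primes $p\equiv1\pmod k$.
Clearing denominators gives, at these primes, a relation
\[
p^sD(p)N_Y(p)+p^{s+1}\sum_jD_j(p)N_{Y_j}(p)=R(p),
\]
with $D,D_j,R\in\Z[T]$, $D(0)\ne0$, and the $Y_j$ smooth and projective. The
primes of degree one in $\Q(\zeta_k)$ have density one. So the corresponding
identity holds between virtual representations of the absolute Galois group of
$\Q(\zeta_k)$.

Normalise Hodge--Tate weights, at a fixed place above $\ell$, so that $L$ has
weight $1$. By Faltings \cite{Fal88}, the cohomology of a smooth projective
variety is Hodge--Tate with non-negative weights, and the weight $0$ has
multiplicity $h^{i,0}(Y)$ in $H^i(Y)$. So some irreducible constituent $W$ of
$H^i(Y)$ has $0$ among its Hodge--Tate weights.

Then $W\otimes L^s$ has $s$ among its Hodge--Tate weights, so it does not occur
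in any term divisible by $L^{s+1}$. It is pure of weight $i+2s$. So it does not
occur in $H^{i'}(Y)\otimes L^s$ for $i'\ne i$, and it is not $L^s$, the only
power of $L$ with Hodge--Tate weight $s$. Its multiplicity is therefore nonzero
on the left and zero on the right, a contradiction.
\end{proof}

\subsection{Denef's formula}\label{sec:denef}

Let $X$ be smooth and projective over $\Q$. Let $S$ be either the affine space
of systems of degrees $\n$, or the product $P$ of the projective spaces of
forms of degrees $n_i$. Put $D=\dim S$. The variety $W_d$ of tuples
$(f,x_1,\dots,x_d)$, with the $x_j$ distinct simple zeros of $f$ on $X$, is
\'etale over $S$.

By Hironaka's theorem, $W_d$ is a dense open subset of a smooth variety $Y$,
projective over $S\times X^d$, whose boundary $\bigcup E_i$ is a simple normal
crossings divisor. The projection $h:Y\to S$ has Jacobian divisor
$\sum(a_i-1)E_i$, with $a_i\ge1$. Put $E_I=\bigcap_{i\in I}E_i$ and
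$E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$.

Let $p$ be large, and let $\cO$ be $\Zp$ or $\Fp[[t]]$. By change of variables,
the integral over $S(\cO)$ of the number of ordered $d$-tuples of distinct
simple zeros is $\int_{Y(\cO)}|\Jac h|$. On a residue disc of $Y$, the
integrand is the absolute value of a monomial. This gives Denef's formula
\cite{Denef}: for a subvariety $Z\subset Y$,
\begin{equation}\label{eq:denef}
\int_{y\in Y(\cO),\ \overline y\in Z}|\Jac h|
=p^{-D}\sum_IN_{Z\cap E_I^\circ}(p)\prod_{i\in I}\frac{p-1}{p^{a_i}-1}.
\end{equation}
In particular, for large $p$, our moments may be computed over $\Fp[[t]]$ in
place of $\Zp$.

\begin{lemma}\label{lem:pos}
Let $Z$ be a constructible subset, defined over $\Q$, of the scheme of jets of
$Y$ modulo $t^k$. Let $\varphi(p)$ be the integral of $|\Jac h|$ over the
points of $Y(\Fp[[t]])$ with jet in $Z$. Then $\varphi\in\cF$. If
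$\varphi(p)=O(p^{-c})$ for an integer $c$, then $\varphi^\vee\in p^c\cF_0$.
\end{lemma}

\begin{proof}
Partition $Z$ into subvarieties $Z_j$ on which each number
$\nu_i=\min(k,\ord_tE_i)$ is constant. The integral over the points with a
given jet in $Z_j(\Fp)$ is
\[
r_j(p)=p^{-kD}\prod_ip^{-\nu_i(a_i-1)}
\prod_{i:\ \nu_i=k}\frac{1-p^{-1}}{1-p^{-a_i}}>0 .
\]
So $\varphi=\sum r_jN_{Z_j}$ is a sum of non-negative terms. By the Lang--Weil
estimate, $N_{Z_j}(p)\ge\frac12p^{\dim Z_j}$ for infinitely many $p$. The bound
on $\varphi$ thus forces $\deg r_j+\dim Z_j\le-c$ for every $j$. Hence
$r_j(1/p)\,p^{-\dim Z_j}\langle Z_j\rangle\in p^c\cF_0$, and we sum over $j$.
\end{proof}

\subsection{Pointed curves of genus one}

Let $M_{1,n}$ be the moduli space of genus one curves with $n$ distinct marked
points. Every smooth projective model of $M_{1,11}$ carries a nonzero
holomorphic $11$-form, which comes from the cusp form of weight $12$ (see
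\cite{GP}). Holomorphic forms pull back injectively under dominant rational
maps between smooth projective varieties. So the same holds for any variety
dominating $M_{1,11}$.

\begin{lemma}\label{lem:M1n}
We have $\langle M_{1,11}\rangle\sim1-\tau$ and
$\langle M_{1,12}\rangle\sim1-11\tau$.
\end{lemma}

\begin{proof}
Write $|E(\Fp)|=p+1-a_E$ for an elliptic curve $E/\Fp$. For $n=11,12$,
\[
N_{M_{1,n}}(p)=\sum_E\frac1{|\Aut E|}\prod_{j=0}^{n-2}(p-j-a_E).
\]
By Birch \cite{Birch}, the sum $\sum_Ea_E^k/|\Aut E|$ is zero for odd $k$, and
is a polynomial in $p$ of degree $k/2+1$ for even $k\le8$. It equals $p$ for
$k=0$, and for $k=10$ it is a polynomial of degree $6$ minus $\tau(p)$. Hence
\[
N_{M_{1,11}}=P_{11}(p)-\tau(p),\qquad
N_{M_{1,12}}=P_{12}(p)-(11p-55)\tau(p),
\]
with $P_n$ monic of degree $n$. In particular $\tau\in\cF_0$. By Deligne
\cite{Deligne}, $\tau(p)$ is the trace of Frobenius on a two-dimensional
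representation with determinant $L^{11}$. So $\tau^\vee=p^{-11}\tau$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:embedded}
Let $k=2$ or $3$, and let $d\ge5$. The variety of smooth genus one curves of
degree $k+1$ in $\PP^k$ with $d$ distinct marked points is birational over $\Q$
to $\mathrm{PGL}_{k+1}\times M_{1,d+1}$.
\end{lemma}

\begin{proof}
In general, the first $k+2$ points form a projective frame. Modulo projective
transformations, the embedding is determined by the hyperplane class. This
class is $kx_1+x_{d+1}$ for a unique point $x_{d+1}$ of the curve.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

The density $\delta(x)$ depends only on the joint law of the $f(x_j)$ and
$df(x_j)$. These are determined by the images of the $f_i$ in the ring of
Lemma~\ref{lem:interp}, with every $k_j=2$. If all $n_i\ge2d-1$, these images
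are independent and Haar distributed. Their components at different points
$a\in X(\Fp)$ are therefore independent. Thus $\delta(x)$ is a product over
the residue discs, and each factor is a function of the local coordinates of
the $x_j$ in that disc, the same for all $X$, $a$ and $\n$.

Let $b(e)$ be the integral of this local factor for $e$ points, divided by
$e!$. Let $A$ be any subset of $X(\Fp)$. By Lemma~\ref{lem:KR}, the expected
number of $d$-element sets of zeros with reductions in $A$ is
\[
\sum_{\sum_{a\in A}d_a=d}\ \prod_{a\in A}b(d_a).
\]
Taking $A$ to be one point of $\PP^m(\Fp)$ shows that $b(d)=\beta_m(d)$. The
remaining assertions are the cases $A=X(\Fp)$ and $A=\Fp^m$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Apply \eqref{eq:denef} with $S=P$ and $Z=Y$. The volume of $P(\Zp)$ is
$p^{-D}N_P(p)$. Passing from the open strata to their closures gives
\begin{equation}\label{eq:closed}
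d!\,N_P\,\rho_X(\n,d)=\sum_IN_{E_I}\prod_{i\in I}\frac{p-p^{a_i}}{p^{a_i}-1}.
\end{equation}
Each $E_I$ is smooth and projective of dimension $D-|I|$. Duality multiplies
each factor in the product by $p^{-1}$. It therefore multiplies every term on
the right by $p^{-D}$, and it does the same to $N_P$. So $\rho_X(\n,d)$ is
self-dual.

Put $N=p^m+\dots+p+1$. By part (b), $\log\cB_m=N^{-1}\log\cR_m$, so the
coefficients of $\cB_m$ and $\cA_m$ are counting functions. Since
$N^\vee=p^{-m}N$ and $\cR_m^\vee=\cR_m$, we get
$\log\cB_m^\vee=p^m\log\cB_m=\log\cA_m$. \qed

\medskip
For later use, we note that \eqref{eq:closed} and \eqref{eq:bir} also give
\begin{equation}\label{eq:modp}
d!\,\rho_X(\n,d)\sim N_Y\sim\langle W_d\rangle .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(c)}

\begin{lemma}\label{lem:fourier}
Let $\Gamma'\subset\Gamma$ be compact subgroups of $\Qp^d$ with the same
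projection to every set of $d-1$ coordinates. Then, for their Haar probability
measures,
\[
(-1)^d\bigl(\E_{\Gamma'}|y_1\cdots y_d|-\E_\Gamma|y_1\cdots y_d|\bigr)\ge0,
\]
with strict inequality if $\Gamma'\ne\Gamma$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial character of $\Qp$. By homogeneity, there is a
constant $c>0$ such that
\[
|y|=c\int_{\Qp}\bigl(1-\psi(\xi y)\bigr)|\xi|^{-2}\,d\xi .
\]
Insert this for each $y_j$. The integrals converge absolutely, uniformly for
$y$ in a compact set. When we expand $\prod_j(1-\psi(\xi_jy_j))$, every term
that omits a coordinate has the same mean on $\Gamma'$ as on $\Gamma$. So the
quantity in the lemma equals
\[
c^d\int_{\Gamma'^\perp\setminus\Gamma^\perp}|\xi_1\cdots\xi_d|^{-2}\,d\xi .
\]
The domain is open, and it is nonempty if $\Gamma'\ne\Gamma$.
\end{proof}

Fix distinct points $x_1,\dots,x_d$, and forms $f_2,\dots,f_m$ vanishing at
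them. The vector $(\det df(x_j))_j$ is linear in $f_1$. As $f_1$ runs over the
forms of degree $n$ vanishing at the $x_j$, this vector is Haar distributed on
a compact subgroup $\Gamma_n\subset\Qp^d$.

Lemma~\ref{lem:interp} with all $k_j=2$ shows that
$\Gamma_{2d-2}\subset\Gamma_{2d-1}$. The same lemma, with one $k_j$ lowered to
$1$, shows that these groups have the same projection to any $d-1$
coordinates. It also shows that $\vol(\ev_xV)$ is the same for $n_1=2d-2$ and
$n_1=2d-1$. Lemmas~\ref{lem:KR} and~\ref{lem:fourier} now give the weak form of
the inequality in (c).

For strictness, it suffices that $\Gamma_{2d-2}\ne\Gamma_{2d-1}$ for an open
set of $(x,f_2,\dots,f_m)$. Use coordinates $X_0,\dots,X_m$ on $\PP^m$. Take
the $x_j$ on the line $X_2=\dots=X_m=0$, with $X_0\ne0$, and take
$f_i=X_0^{n_i-1}X_i$ for $i\geq 2$. Then $\det df(x_j)$ is a nonzero multiple of
the derivative of $f_1$ along the line. Binary forms of degree $2d-2$ with $d$
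prescribed zeros form a space of dimension $d-1$. So $\Gamma_{2d-2}$ has volume
zero, while $\Gamma_{2d-1}$ has positive volume. Both volumes vary continuously,
so they differ on a neighbourhood. \qed

\subsection{Proof of Proposition~\ref{prop:var}}

Take two points in one residue disc, at distance $p^{-k}$. After an affine
change of coordinates they are $0$ and $(p^k,0,\dots,0)$, and
$\vol(\ev_xV)=p^{-km}$. By Lemma~\ref{lem:interp}, we may compute with power
series. A series vanishing at both points has the form
\[
z_1(z_1-p^k)h_1(z_1)+\sum_{i\ge2}z_ih_i(z_1)\pmod{(z_2,\dots,z_m)^2},
\]
with the $h_i$ independent and Haar distributed. Hence
$\delta=p^{km-2k}c_{m,k}$, where
\[
c_{m,k}=\E\,|\det A|\,|\det(A+p^kA')|
\]
for independent Haar matrices $A,A'\in M_m(\Zp)$. Integrating over the two
points gives $2\beta_m(2)=p^{-m}(1-p^{-m})y_m$, with
$y_m=\sum_{k\ge1}p^{-2k}c_{m,k}$.

Suppose that $A$ has corank $b$ modulo $p$. Taking Schur complements replaces
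the two matrices by $pA_1$ and $p(A_1+p^{k-1}A_1')$, where $A_1$ and $A_1'$ are
independent Haar matrices of size $b$. Thus
$c_{m,k}=\sum_b\pi_{m,b}\,p^{-2b}c_{b,k-1}$. Finally $c_{b,0}=\theta_b^2$,
because $\E|\det A_1|=\theta_b$ (see \cite{AL}). Summing over $k$ gives the
recursion. \qed

\section{Proof of Theorem~\ref{thm:tau}}\label{sec:tau}

\subsection{Systems with eleven zeros in a residue disc}

Until the end of Section~\ref{sec:proofab}, let $m\ge2$ and
$\n=(21,\dots,21)$. We work over $\cO=\Fp[[t]]$, as Section~\ref{sec:denef}
allows. We regard $f$ as an $m$-tuple in the power series ring $R$ in
$t,x_1,\dots,x_m$, with maximal ideal $\mm$. It can have a zero in $(t\cO)^m$
only if all $f_i\in\mm$. This has probability $p^{-m}$, and the jet of $f$ is
then uniformly distributed on the $\Fp$-points of the affine space
\[
J=(\mm/\mm^{11})^{\oplus m}.
\]

Over an algebraically closed field, define
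\[
e(f)=\min_{\ell\in\mm}\ \operatorname{length}R/(f_1,\dots,f_m,\ell).
\]
Suppose that $f$ has eleven distinct zeros in $(t\cO)^m$. Then $R/(f)$ maps
onto a subring of finite colength in $\overline{\mathbb F}_p[[t]]^{11}$, and so
$e(f)\ge11$. By Nakayama's lemma, the condition $e(f)\ge11$ depends only on the
jet of $f$. It is given by rank conditions, and defines a closed subset
$\Sigma\subset J$ over $\Z$.

Say that $f$ has \emph{corank} $k$ if its linear parts, in all $m+1$ variables,
span a space of dimension $m-k$. Call such an $f$ \emph{normalised} if
$(\partial f_i/\partial x_j)_{i,j>k}$ is invertible at the origin. We may then
solve the last $m-k$ equations for $x_{k+1},\dots,x_m$. This leaves $k$ series
$g_1,\dots,g_k$ of order at least $2$ in $t,x_1,\dots,x_k$, with $e(g)=e(f)$.
For fixed $f_{k+1},\dots,f_m$, the substitution is linear and surjective on
jets, and it is the identity on series in $t,x_1,\dots,x_k$. Hence the
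normalised systems of corank $k$ have codimension $k(k+1)$ in $J$, and they
form the product of the space of such jets $g$ with an open subset of an affine
space.

Consider the following families of normalised systems. Forms are taken in the
variables $t,x_1,\dots,x_k$.
\begin{itemize}
\item[(I)] Here $m=k=2$. The series $g_1$ has order $3$, and
$g_2-cg_1$ has order at least $4$ for some constant $c$.
\item[(II)] Here $m=k=2$. The series $g_1,g_2$ have order $3$, with leading
forms $QL_1,QL_2$, where $Q$ is quadratic and $L_1,L_2$ are independent.
\item[(III)] Here $m\ge3$ and $k=3$. The series $g_1,g_2$ have independent
quadratic parts, and $g_3-c_1g_1-c_2g_2$ has order at least $3$ for some
constants $c_1,c_2$.
\item[(IV)] Here $m\ge4$ and $k=4$, with no further condition.
\end{itemize}
Each family is irreducible. Their codimensions are $18+9$, $18+9$, $12+8$ and
$20$. Put $\gamma=27$ if $m=2$, and $\gamma=20$ if $m\ge3$.

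\begin{proposition}\label{prop:codim}
Every irreducible component of $\Sigma_\C$ of codimension at most $\gamma$ is
the closure of one of these families.
\end{proposition}

The proof uses the following lemma.

\begin{lemma}\label{lem:branch}
Let $k\ge2$, and let $g_1,\dots,g_k$ be complex power series in $k+1$
variables. Write $g_i=F_i+F_i^++\cdots$, with $F_i$ and $F_i^+$ forms of
degrees $a$ and $a+1$. Suppose that the scheme
$\Gamma=\{F_1=\dots=F_k=0\}\subset\PP^k$ has dimension at most $1$, and is
generically reduced along its curves, which have total degree $s\ge0$. Then
$e(g)\le a^k+s$, unless $s>0$ and $(F_i^+)_i$ lies in a finite union of linear
subspaces of codimension at least $a+2$, depending only on the $F_i$.
\end{lemma}

\begin{proof}
At a general point $P$ of a curve in $\Gamma$, the $dF_i(P)$ satisfy a linear
relation $\sum\lambda_i(P)\,dF_i(P)=0$, unique up to scaling. Forms of degree
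$a+1$ restrict to a space of dimension at least $a+2$ on any curve. So the
vanishing of $\sum\lambda_iF_i^+$ along a given curve is a linear condition of
codimension at least $a+2$. Suppose it holds on none of the curves.

Restrict to a general hyperplane, which meets $\Gamma$ in $s$ reduced points,
and replace the $g_i$ by general linear combinations. By Bertini's theorem,
$F_1,\dots,F_{k-1}$ meet transversally in $a^{k-1}$ points of the hyperplane,
and $F_k$ vanishes at exactly $s$ of them. So $g_1=\dots=g_{k-1}=0$ is a
reduced curve with $a^{k-1}$ smooth branches, one for each point. The length we
must bound is the sum of the orders of $g_k$ on these branches.

If $F_k(P)\ne0$, the order is $a$. Otherwise, parametrise the branch as
$wP+w^2v+\cdots$. Along it,
\[
g_i=w^{a+1}\bigl(dF_i(P)v+F_i^+(P)\bigr)+\cdots .
\]
So $\sum\lambda_i(P)g_i$ has order exactly $a+1$, and hence so does $g_k$. The
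sum of the orders is $a^k+s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
The connected group $\mathrm{GL}_m\times\mathrm{GL}_{m+1}$, acting on the
equations and the variables, preserves $\Sigma_\C$ and hence each component. So
a general member of a component is normalised, of some corank $k$. We bound the
codimension in $J$ for each $k$.

If $k=0$, then $e=1$. If $k=1$, then $e$ is the order of a series in two
variables, and $e\ge11$ has codimension $65$. If $k\ge5$, the codimension is at
least $30$. The case $k=4$ is family (IV). There remain three cases.

\medskip\noindent
\emph{Corank $2$, with some $g_i$ of order $2$.}
Say $g_1$ has order $2$, which is $3$ conditions. By Weierstrass preparation,
$g_1$ is a unit times $z^2-h$, where $h$ is a series in two further coordinates.
Let $\mathfrak n$ be the maximal ideal in these two coordinates, and write
$g_2\equiv v_0+v_1z\pmod{g_1}$ with $v_0\in\mathfrak n$. Taking $\ell$ general in
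$\mathfrak n$ shows that $e\le\ord(v_0^2-hv_1^2)$. So on $\Sigma$ we have
\[
v_0^2\equiv hv_1^2\pmod{\mathfrak n^{11}}.
\]
For fixed $g_1$ and $v_1$, this determines $v_0$ up to sign modulo
$\mathfrak n^6$, which is $20$ conditions.

If $\ord(hv_1^2)\le9$, then $\ord v_0\le4$. So $v_0$ is determined up to sign
modulo $\mathfrak n^7$, and the codimension is at least $3+27$. Otherwise
$v_1\in\mathfrak n^3$ or $h\in\mathfrak n^6$. The first alternative is $6$
conditions. The second forces the quadratic part of $g_1$ to be the square of a
linear form that divides the cubic part, which is $7$ conditions. In all cases
the codimension is at least $29$.

\medskip\noindent
\emph{Corank $2$, with both $g_i$ of order at least $3$.}
This is $18$ conditions. The loci where the cubic parts are dependent, or share
a quadratic factor, are the closures of (I) and (II), of codimension $27$. (When
$m\ge3$, this exceeds $\gamma$.) If the cubic parts are coprime, then $e\le9$.
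If their greatest common divisor is linear, which is $6$ conditions, then
Lemma~\ref{lem:branch} gives $e\le10$ unless $5$ more conditions hold. The
codimension is then at least $29$.

\medskip\noindent
\emph{Corank $3$.}
This is $12$ conditions. The locus where the three quadratic parts are
dependent is irreducible, and (III) is dense in it. Suppose they are
independent, with zero scheme $\Gamma\subset\PP^3$. We show that membership of
$\Sigma$ requires at least $9$ further conditions.

If $\Gamma$ contains a surface, this is a plane, and we have $18-3=15$
conditions. Otherwise two general quadrics of the net meet in a curve of degree
$4$, which has no embedded points and does not lie on a third. So the curves in
$\Gamma$ have total degree at most $3$, counted with multiplicity. In
particular, a multiple curve must be a line.

Containing some line is $9-4=5$ conditions. The normal derivatives of the three
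quadrics along the line form a $3\times2$ matrix of binary linear forms. If the
line is multiple, this matrix has rank at most $1$, so it is the product of a
column and a row, one of which is constant. Such matrices form a set of
dimension $7$ in a space of dimension $12$, giving $10$ conditions in all.

We may now assume that $\Gamma$ is generically reduced along its curves, of
total degree $s\le3$. If $s=0$, then $e\le8$. If $s=1$ or $2$, then $\Gamma$
contains a line ($5$ conditions) or a smooth conic ($15-8=7$ conditions), and
Lemma~\ref{lem:branch} gives $e\le10$ unless $4$ more conditions hold. If $s=3$,
the curve is not planar, as $\Gamma$ contains no plane. It is a twisted cubic,
a conic and a line, or three lines. Each of these imposes at least $7$
conditions on a quadric, and moves in a family of dimension at most $12$. This
gives at least $21-12=9$ conditions.
\end{proof}

\subsection{The contribution of the four families}

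\begin{lemma}\label{lem:families}
Each family has a dense open subset $U$, defined over $\Q$, and a finite
\'etale cover $\widetilde U\to U$ with the following properties.
\begin{itemize}
\item[\rm(a)] Let $p$ be large, and let the jet of $f$ lie in $U(\Fp)$. Then
the ordered $11$-tuples of distinct simple zeros of $f$ in $(t\cO)^m$
correspond bijectively to the $\Fp$-points of $\widetilde U$ above this jet.
\item[\rm(b)] In cases {\rm(I)} and {\rm(III)}, $\widetilde U$ is stably
birational over $\Q$ to $M_{1,12}$. In case {\rm(II)} it is a disjoint union of
eleven rational varieties. In case {\rm(IV)} it is rational.
\end{itemize}
\end{lemma}

\begin{proof}
To each member of a family we attach a finite subscheme of $\PP^k$.
\begin{itemize}
\item In case (I), it is cut out by the cubic part of $g_1$ and the quartic
part of $g_2-cg_1$.
\item In case (II), write $g_i=QL_i+F_i^++\cdots$ and
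$H=L_2F_1^+-L_1F_2^+$. The subscheme consists of the point $L_1=L_2=0$ and the
scheme $Q=H=0$.
\item In case (III), it is cut out by the quadratic parts of $g_1,g_2$ and the
cubic part of $g_3-c_1g_1-c_2g_2$.
\item In case (IV), it is cut out by the four quadratic parts.
\end{itemize}
Let $U$ be the locus where this subscheme consists of $12$, $11$, $12$ or $16$
distinct points respectively, none on $t=0$. In cases (I)--(III) we also require
the cubic, the conic or the intersection of two quadrics to be smooth. In case
(II) we require the point $L_1=L_2=0$ to lie off the conic. Let $\widetilde U$
parametrise the ordered $11$-tuples of distinct points of the subscheme.

(a) Substitute $x_i=t\xi_i$, and divide each of the series named above by the
largest possible power of $t$. In cases (I), (III) and (IV), the resulting
equations reduce modulo $t$ to those of our subscheme, and Hensel's lemma
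applies. In case (II), let $\tilde g_i=t^{-3}g_i$, which reduces to $QL_i$.
Hensel's lemma gives one zero above $L_1=L_2=0$. Every other zero reduces to a
point of the conic, where we may suppose that $L_1\ne0$. Near this point the
system is equivalent to
\[
\tilde g_1=t^{-1}(L_2\tilde g_1-L_1\tilde g_2)=0,
\]
with $L_i$ evaluated at $(1,\xi)$. This reduces to $QL_1=H=0$, and Hensel's
lemma applies again.

(b) The coefficients that do not enter the subscheme contribute a rational
factor, which we ignore. In cases (I) and (III), the last equation cuts out a
complete linear system of degree $12$ on a genus one curve. Any eleven distinct
points impose independent conditions on it. So $\widetilde U$ is birationally a
vector bundle over the variety of embedded curves with eleven marked points,
and Lemma~\ref{lem:embedded} applies.

In case (II), there are eleven choices for the position of $L_1=L_2=0$ in the
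tuple. Conics with ten marked points form a rational variety, since five points
determine the conic and the others are parametrised by lines through the first.
The forms $L_1,L_2$ have no common zero on the conic, so $H$ can be any section
of degree $10$ on it. The ten points therefore impose independent linear
conditions on $(F_1^+,F_2^+)$, and each of the eleven pieces is rational.

In case (IV), the monodromy group of the sixteen points is $S_{16}$, by the
uniform position theorem \cite[Chapter~III, \S1]{ACGH}. So $\widetilde U$ is
irreducible. The sixteen points impose $15-4=11$ conditions on quadrics. Hence
some eleven of them impose independent conditions, and this holds for the marked
points on a dense open subset of $\widetilde U$. Thus $\widetilde U$ is
birationally a vector bundle over $(\PP^4)^{11}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tau}(a) and (b)}\label{sec:proofab}

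Split the expectation $11!\,\beta_m(11)$ according to whether the jet of $f$
lies in one of the disjoint sets $U$. Lemma~\ref{lem:families}(a) gives
\[
11!\,\beta_m(11)=\sum_Up^{-m-\dim J}N_{\widetilde U}+\varphi ,
\]
where $\varphi$ is the contribution of all other systems. Such a system
contributes only if its jet lies in $\Sigma\setminus\bigcup U$. This set has
codimension greater than $\gamma$, by Proposition~\ref{prop:codim}. Since $f$
has at most $21^m$ simple zeros, we get $\varphi(p)=O(p^{-m-\gamma-1})$.

The function $\varphi$ is an integral of the kind in Lemma~\ref{lem:pos}, with
$S$ the affine space of systems. Indeed, the conditions on the jet of $f$ and on
the reductions of the eleven zeros are constructible conditions modulo $t^{11}$.
Therefore $\varphi^\vee\in p^{m+\gamma+1}\cF_0$. Now take duals, using
Theorem~\ref{thm:main}(a) and $\dim\widetilde U=\dim J-\gamma$. We obtain
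\begin{equation}\label{eq:leading}
11!\,p^{-m-\gamma}\alpha_m(11)\sim\sum_U\langle\widetilde U\rangle .
\end{equation}
By Lemmas~\ref{lem:families}(b) and~\ref{lem:M1n}, families (I) and (III) each
contribute $1-11\tau$, family (II) contributes $11$, and family (IV) contributes
$1$. This proves the three congruences.

By \eqref{eq:bir}, the right side of \eqref{eq:leading} is equivalent to $N_Y$
for a smooth projective variety $Y$ with a component dominating $M_{1,11}$. So
$\alpha_m(11)$ is non-rational, by Lemma~\ref{lem:hodge}. This proves (a).

For (b), note that $\rho_m(1)=1$ by \cite{KL}. So Theorem~\ref{thm:main}(b)
gives $\rho_X(\n,1)=N_X/N_{\PP^m}$. If $X$ is a curve of genus zero, then
$N_X=p+1$, and the stable moments are the rational functions of \cite{BCFG}. If
$X$ is a curve of positive genus, then the first moment is non-rational, by
Lemma~\ref{lem:hodge}.

Finally, let $m\ge2$. Suppose that the moments with $d\le11$ all agree with
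rational functions at the large primes $p\equiv1\pmod k$. Then so does $N_X$,
which is nonzero for large $p$. By Theorem~\ref{thm:main}(b),
\[
\cA_m(u)\equiv\Bigl(\sum_{d=0}^{11}\rho_X(\n,d)u^d\Bigr)^{p^m/N_X}
\pmod{u^{12}} .
\]
So $\alpha_m(11)$ agrees with a rational function at these primes, contradicting
(a). \qed

\subsection{Proofs of Proposition~\ref{prop:small} and
Theorem~\ref{thm:tau}(c)}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
In general, the first $m-1$ equations define a smooth genus one curve, on which
the last cuts out a complete linear system of degree at least $12$. Ten distinct
points impose independent conditions on this system, and a general member
through them is simple there. By Lemma~\ref{lem:embedded}, $W_{10}$ is therefore
stably birational to $M_{1,11}$. Now apply \eqref{eq:modp} and
Lemmas~\ref{lem:M1n} and~\ref{lem:hodge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}(c)]
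Let $g$ be the genus. If $g=1$, then after removing linear equations we are in
the situation of Proposition~\ref{prop:small}, and the same proof applies.
Suppose that $g\ge2$. Let $B\subset M_g$ be the closure of the locus of our
curves, and let $B_d$ be its preimage in $M_{g,d}$. Both are irreducible. If
$n_m\ge2d-1$, we can interpolate simple zeros at any $d$ points of such a curve,
so $W_d$ dominates $B_d$. By \eqref{eq:modp} and Lemma~\ref{lem:hodge}, it
suffices to find a $d\ge1$ for which a smooth projective model of $B_d$ has a
nonzero holomorphic form of top degree.

Choose a smooth dense open subset $B^\circ\subset B$ carrying a nonzero regular
form $\eta$ of top degree. A Siegel modular form $\phi$ of weight $k$ determines,
at each point $[C]$, an $\Aut(C)$-invariant element of
\[
\bigl(\det H^0(C,\Omega^1)\bigr)^{\otimes k}\subset H^0(C,\Omega^1)^{\otimes gk}
=H^0(C^{gk},\Omega^{gk}).
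\]
The $L^2$-norm of this element is a constant multiple of the Petersson norm
$\|\phi\|$. Thus $\phi\eta$ is a rational form of top degree on $B_{gk}$. It is
square-integrable if $\int_{B^\circ}\|\phi\|^2|\eta|^2<\infty$, and in that case
it is holomorphic on every smooth projective model.

Let $B^*$ be the closure of the Torelli image of $B$ in the Satake
compactification. By Torelli's theorem, $\dim B^*=\dim B$. Choose a smooth
compactification of $B^\circ$ that maps to $B^*$ and has normal crossings
boundary. The image of this boundary is a proper closed subset of $B^*$. The
Hodge bundle is ample on the Satake compactification, so we may choose $\phi$ of
positive weight vanishing on that subset, but not on all of $B^*$.

The Petersson metric has at most logarithmic singularities \cite{Fal83}. Hence,
near the boundary $z_1\cdots z_s=0$, we have
$\|\phi\|=O(|z_1\cdots z_s|^\varepsilon)$ for some $\varepsilon>0$. The form
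$\eta$ has poles of finite order there. So the integral converges once $\phi$ is
replaced by a sufficiently high power.
\end{proof}

\end{document}
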